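\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathsf b}
\newcommand{\x}{\mathbf x}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\brho}{\boldsymbol\rho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li_2}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\title[Rotating flat tetrahedra]{Asymptotics of Teichm\"uller TQFT\\ by rotating flat tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

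\begin{abstract}
We give a shorter proof of Wong's asymptotic formula for the Teichm\"uller TQFT partition function of a generalized FAMED triangulation carrying a semi-geometric cone structure. A Fourier transform relabels each flat tetrahedron so that its shape is negative. The saddle point then lies inside the strip where the quantum dilogarithm is given by its integral, and one explicit contour finishes the analysis. That the saddle point is unique and nondegenerate is proved by plane hyperbolic geometry, for complete and incomplete structures alike. The same contour gives the asymptotics of the Jones function.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{W}, Wong computes the semi-classical limit of the Andersen--Kashaev partition function \cite{AK} for generalized FAMED triangulations in which some tetrahedra may be flat. This extends the results of \cite{BAGPN,BAW} on geometric triangulations. Kambampati \cite{Ka} has since established the generalized FAMED condition for ordered triangulations with angle structures. The later asymptotic results in \cite{Ha,W2} assume that no tetrahedron is flat, and we know of no other treatment of the flat case. In this paper we give a new proof of Wong's theorem, which uses only the definitions of \cite{W}.

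\subsection{Combinatorics of ordered ideal triangulations}
Let $K\subset\mathbb S^3$ be a hyperbolic knot with meridian $m$ and preferred longitude $l$. Let $X$ be an ordered ideal triangulation of $M=\mathbb S^3\smallsetminus K$, with tetrahedra $T_1,\dots,T_N$ of signs $\varepsilon_k$, and put $\mathcal E=\diag(\varepsilon_k)$. Let $\mathcal X_j$ be the $N\times2N$ matrix whose $k$-th row selects the face of $T_k$ opposite to vertex $j$. Set
\[
\mathcal A=\begin{pmatrix}\mathcal X_0-\mathcal X_1+\mathcal X_2\\ \mathcal X_2-\mathcal X_3\end{pmatrix},\qquad
\mathcal B=\begin{pmatrix}0\\ \mathcal E\end{pmatrix}.
\]
Choose invertible matrices with $\mathcal E_1\mathcal A\mathcal E_2=\diag(\mathrm{Id}_{2N-n},0_n)$. Split $\mathcal X_0\mathcal E_2=(Y_1\,|\,Y_2)$ and $\mathcal E_1\mathcal B=\binom{Z_1}{Z_2}$ accordingly, and define
\[
P=\begin{pmatrix}Y_2^{\top}\\ Z_2\end{pmatrix},\qquad Q=Y_1Z_1+(Y_1Z_1)^\top,\qquad \mathscr G=Q+\tfrac12(\mathcal E+\mathrm{Id}).
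\]

The edge $01$ of $T_k$ has shape $z_k\in\C\smallsetminus\{0,1\}$, and $z_k'=1/(1-z_k)$, $z_k''=1-1/z_k$. For a slope $\gamma$, write $H_\gamma$ for the usual signed sum over the corners that $\gamma$ cuts off. We apply it to angles, to logarithms of shapes and to their differences. The edge equations and the equation $H_l(z)=\xi$ take the Neumann--Zagier form
\begin{equation}\label{glue}
\mathbf A\log z+\mathbf B\log z''=i\nu+(0,\dots,0,\xi)^\top,\qquad \nu\in\pi\mathbb Z^N .
\end{equation}
Let $\left(\begin{smallmatrix}B_1&A_1\\0&A_2\end{smallmatrix}\right)$ be the reduced row echelon form of $(\mathbf B\,|\,\mathbf A)$, where $B_1$ has $\operatorname{rank}\mathbf B$ rows.

\begin{definition}[{\cite[Definitions 1.1 and 1.5]{W}}]\label{famed}
$X$ is \emph{generalized FAMED with respect to $l$} if
\begin{enumerate}
\item the set $\mathscr A_X$ of angle structures is non-empty;
\item $\operatorname{rank}\mathbf B=N-2n>0$;
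\item $A_2$ is row equivalent to $P$;
\item $\mathbf E'(\mathbf B\,|\,\mathbf A)=\left(\begin{smallmatrix}B_1&B_1\mathscr G\\0&A_2\end{smallmatrix}\right)$ for an invertible matrix $\mathbf E'$.
\end{enumerate}
It is \emph{generalized FAMED with respect to $(l,m)$} if, in addition, the last column of $\mathbf E'$ is $-\frac12\binom{B_1\mu}{0}$ for a vector $\mu$ supported on the pivots of $B_1$, and $H_m(z)-\mu\cdot\log z$ is a constant in $\pi i\mathbb Q$.
\end{definition}

\subsection{Asymptotics of Teichm\"uller TQFT}
A solution $z$ of the edge equations is \emph{semi-geometric} if all $\Im z_k\ge0$, and $T_k$ is \emph{flat} if $z_k$ is real. Such a solution is a \emph{cone structure} unless flattening these tetrahedra crushes a closed curve of the cusp torus to a point (see Section \ref{flatpart}). We write $\Vol$ for the sum of the volumes of the tetrahedra, and $\tau_\gamma$ for the 1-loop invariant.

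\begin{theorem}[{\cite[Theorem 1.11]{W}}]\label{main}
Let $X$ be generalized FAMED with respect to $l$, and let $\alpha\in\mathscr A_X$.
\begin{enumerate}
\item We have
\[
\limsup_{\hbar\to0}2\pi\hbar\log|\mathscr Z_\hbar(X,\alpha)|\le-\sup\{\Vol(\tilde\alpha)\mid\tilde\alpha\in\mathscr A_X,\ H_l(\tilde\alpha)=H_l(\alpha)\}.
\]
\item Let $z$ be a semi-geometric cone structure solving \eqref{glue} with $\xi=iH_l(\alpha)$. Then $\tau_l(z)\ne0$ and
\[
|\mathscr Z_\hbar(X,\alpha)|=C\,\big|e^{\frac i\pi R(z)}\big|\,\frac{e^{-\Vol(z)/2\pi\hbar}}{\sqrt{|\tau_l(z)|}}\,\big(1+O(\hbar)\big),
\]
where $C>0$ is independent of $\hbar$ and $R$ is the analytic function \eqref{R}. In particular, $2\pi\hbar\log|\mathscr Z_\hbar(X,\alpha)|\to-\Vol(z)$.
\end{enumerate}
\end{theorem}

The proof in \cite{W} keeps the labels $z,z',z''$ imposed by the ordering. A flat tetrahedron with $z_k>0$ then puts the saddle point on the boundary of the strip of holomorphy, and the plane through it can meet the singularity $z_k=1$. That proof therefore continues both dilogarithms to a slit plane, pushes the contour off the singularities, runs a gradient flow and attaches side walls. We instead rotate the labels until every flat shape is negative (Lemma \ref{rotate}). No singularity remains, and the contour is the single formula \eqref{contour}, checked by Taylor's theorem.

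Both proofs need the saddle point to be unique and nondegenerate. Call $z$ \emph{$\gamma$-rigid} if, among the shape vectors with the same dihedral angles as $z$, the edge equations and the value of $H_\gamma$ determine $z$, both globally and to first order. This is trivially true if no tetrahedron is flat.

\begin{proposition}\label{rigid}
A semi-geometric cone structure with $\Re H_\gamma(z)=0$ and at least one non-flat tetrahedron is $\gamma$-rigid.
\end{proposition}

This replaces two results that \cite{W} imports: volume rigidity of representations and the non-vanishing of the 1-loop invariant. Volume rigidity, as used in \cite[Proposition 3.13]{W}, applies only at the complete structure. For incomplete structures with flat tetrahedra, Proposition \ref{rigid} thus supplies a step that is missing there.

\begin{remark}\label{scope}
The statement in \cite{W} speaks of the hyperbolic cone structure given by $z$, and leaves tacit that $z$ must give one. We have made this explicit: a crushed curve is essential, so the cusp torus inherits no similarity structure from a solution that crushes one. Crushing cannot occur if no tetrahedron is flat, if $z$ is complete, or if no slope has real logarithmic holonomy (Lemma \ref{crush}). If the statement is read as including solutions that do crush a curve, then for those we prove (2) only when $z$ is $l$-rigid. We do not know whether they always are, and the argument in \cite{W} does not cover them either.
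\end{remark}

Our method also gives the second result of \cite{W}, without the complex Morse lemma. Let $\mathcal U=\R+iH_m(\mathscr A_X)$. Let $\phi_{m,l}$ be the Neumann--Zagier potential, a function of $w=H_m$ with $d\phi_{m,l}/dw=H_l/2$ and $\Im\phi_{m,l}(0)=\Vol(M)$.

\begin{theorem}[{\cite[Theorem 1.14]{W}}]\label{jones}
Let $X$ be generalized FAMED with respect to $(l,m)$. There is a holomorphic function $\mathfrak J_X(\hbar,\cdot)$ on $\mathcal U$ such that for all $\alpha\in\mathscr A_X$,
\[
|\mathscr Z_\hbar(X,\alpha)|=\Big|\int_{\R+iH_m(\alpha)}\mathfrak J_X(\hbar,w)\,e^{wH_l(\alpha)/4\pi\hbar}\,dw\Big|.
\]
Suppose that the complete solution $z_0$ is semi-geometric and that $0\in\mathcal U$. For small $w$, let $z_w$ be the nearby solution with $H_m=w$. Then, with $C>0$ independent of $\hbar$ and $w$,
\[
|\mathfrak J_X(\hbar,w)|=\frac{C}{2\pi\sqrt\hbar}\,\big|e^{\frac i\pi R(z_w)}\big|\,\frac{\big|e^{i\phi_{m,l}(w)/2\pi\hbar}\big|}{\sqrt{|\tau_m(z_w)|}}\,\big(1+O(\hbar)\big).
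\]
\end{theorem}

The condition $0\in\mathcal U$ says that $0$ lies in the band where the integral $\mathfrak J_X$ is defined. It is also tacit in \cite{W}.

Several ingredients are borrowed. The use of concavity on the planes given by angle structures comes from \cite{BAGPN,BAW,W}, and the evaluation of the kinematical kernel follows \cite{W}. The Fourier identity is due to Andersen and Kashaev. Its use to change labels in state integrals appears in \cite{Di,DG}; see also \cite{Ha}. The foliation of the flat tetrahedra follows Petronio and Weeks \cite{PW}. The matrices in Lemma \ref{ineq} are Fock's \cite{Fo}, and the inequalities were suggested by the angle conditions for ideal anti-de Sitter polyhedra in \cite{DMS}.

\section{Preliminaries}

\subsection{Neumann--Zagier data and the 1-loop invariant}
We write an angle structure as $\alpha=(a,a',a'')\in(0,\pi)^{3N}$, following the labels $z,z',z''$. The space of triples $\x=(x,x',x'')\in\R^{3N}$ with $x+x'+x''=0$ has the symplectic form $\omega(\x,\mathbf y)=x\cdot y'-x'\cdot y$. Let $\Lambda_\gamma$ be the subspace cut out by the homogeneous edge equations and $H_\gamma=0$. By \cite{NZ}, $\Lambda_\gamma$ is Lagrangian. Every Lagrangian subspace has the form
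\[
\Lambda(V,\Gamma)=\{\x\mid x\in V,\ x'-\Gamma x\perp V\}
\]
for a subspace $V\subset\R^N$ and a real symmetric matrix $\Gamma$.

Let $\mathbf A,\mathbf B$ be the matrices for $\gamma$, and let $(f,f',f'')$ be a strong combinatorial flattening. We use only that $f_k+f_k'+f_k''=1$. The 1-loop invariant of \cite{DG} is
\[
\tau_\gamma(z)=\pm\tfrac12\det\big(\mathbf A\diag(z'')+\mathbf B\diag(z)^{-1}\big)\prod_k z_k^{f_k''}z_k''^{\,-f_k}.
\]
To \emph{rotate} $T_k$ is to replace $(z_k,z_k',z_k'')$ by $(z_k',z_k'',z_k)$, and likewise for all other triples. This preserves $\omega$. It also preserves $|\tau_\gamma|$, since it multiplies the $k$-th column by $-z_k$ and the monomial by $\pm z_k^{-1}$.

\subsection{The classical and quantum dilogarithms}
On the strip $0<\Im u<2\pi$, put $L(u)=\Li(e^u)$ and $z=e^u$. Then $\partial L=\log z'$ and $\partial^2L=zz'=z'-1$. So $\partial^2L$ and $\partial^3L$ are bounded on closed substrips. Negative shapes correspond to the middle line $\Im u=\pi$.

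For $\B>0$ and $\hbar=(\B+\B^{-1})^{-2}$, let
\[
\Phi_\B(t)=\exp\int_{\R+i0}\frac{e^{-2its}\,ds}{4s\sinh(\B s)\sinh(s/\B)},\qquad
\psi(u)=\Phi_\B\Big(\frac{u-i\pi}{2\pi\sqrt\hbar}\Big)^{-1}.
\]
The function $\psi$ is holomorphic on the same strip. For positive angles with sum $\pi$, put
\[
\Psi_{a,a',a''}(t)=e^{a't/\sqrt\hbar}\,\psi\big(2\pi\sqrt\hbar\,t+ia\big).
\]
We write $\doteq$ for equality up to a constant factor of modulus one. By \cite[Section 4 and Appendix A]{AK}, $\Psi_{a,a',a''}$ is a Schwartz function, $\Phi_\B(t)\Phi_\B(-t)\doteq e^{i\pi t^2}$, and
\begin{equation}\label{fourier}
U\Psi_{a,a',a''}\doteq\Psi_{a',a'',a},\qquad\text{where }\ Ug(t)=e^{-i\pi t^2}\int_\R g(s)e^{-2\pi ist}\,ds .
\end{equation}
In the notation of \cite{AK}, this is the identity $\tilde\psi'_{a,c}=e^{-\pi i/12}\psi_{c,b}$.

\begin{lemma}\label{semi}
We have $\psi=h_\hbar\,e^{iL/2\pi\hbar}$. On each closed substrip, $h_\hbar=he^{O(\hbar)}$ uniformly, where $h=\exp\frac{i}{2\pi}\big((u-i\pi)\partial L-2L\big)$, and $h$ is bounded.
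\end{lemma}

\begin{proof}
Put $y=u-i\pi$ and $\kappa=\B\sqrt\hbar$, so that $\kappa(1-\kappa)=\hbar$. Rescaling $s$ gives
\[
-\log\psi=\int_{\R+i0}\frac{e^{-iys/\pi}}{4s\sinh s}\big(\coth\kappa s+\coth(1-\kappa)s\big)\,ds .
\]
With $q(s)=\coth s-1/s$, the bracket equals $1/(\hbar s)+q(s)+E(s)$, where for real $s$
\[
|E(s)|=|q(\kappa s)+q((1-\kappa)s)-q(s)|\le\hbar s^2\sup\nolimits_\R|\partial^2q|.
\]
The term $E$ can be integrated along $\R$ and contributes $O(\hbar)$ uniformly. By residues, the term $1/(\hbar s)$ contributes $G/\hbar$ with $G=-\frac i{2\pi}L$. Integration by parts shows that $q$ contributes $y\partial G-2G$. This has finite limits as $\Re y\to\pm\infty$, because $\Li(-e^y)+\Li(-e^{-y})=-\pi^2/6-y^2/2$.
\end{proof}

\subsection{The partition function}
Let $c_k$ be the angle at the edge $03$ of $T_k$. It equals $a_k'$ if $\varepsilon_k=1$ and $a_k''$ otherwise. In the conventions of \cite{W},
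\begin{gather*}
\mathscr Z_\hbar(X,\alpha)=\int_{\R^N}\mathcal K(t)\prod_k\frac{e^{\varepsilon_kc_kt_k/\sqrt\hbar}}{\Phi_\B\big(\varepsilon_k\big(t_k-\frac{i(\pi-a_k)}{2\pi\sqrt\hbar}\big)\big)^{\varepsilon_k}}\,dt,\\
\mathcal K(t)=\int_{\R^{2N}}e^{2\pi i\,t\cdot\mathcal X_0y}\,\delta(\mathcal Ay+\mathcal Bt)\,dy .
\end{gather*}

\section{Computation of the partition function}

The letters $c,C$ denote positive constants independent of $\hbar$, which may change from line to line. Let $\Psi_\alpha(t)=\prod_k\Psi_{a_k,a_k',a_k''}(t_k)$. For $\Lambda=\Lambda(V,\Gamma)$, define
\[
\delta_\Lambda(g)=\int_Ve^{-i\pi\,t\cdot\Gamma t}g(t)\,dt,\qquad I(\Lambda,\alpha)=\delta_\Lambda(\Psi_\alpha).
\]

\begin{lemma}\label{ZI}
If $X$ is generalized FAMED with respect to $l$, then $\Lambda_l=\Lambda(V,\Gamma)$ with $V=\ker P$ and $\Gamma=\mathscr G-\mathrm{Id}$, and $|\mathscr Z_\hbar(X,\alpha)|=c\,|I(\Lambda_l,\alpha)|$.
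\end{lemma}

\begin{proof}
Since $x''+\mathscr Gx=\Gamma x-x'$, conditions (3) and (4) give
\[
\Lambda_l=\{\x\mid x\in V,\ x'-\Gamma x\in\ker B_1\}.
\]
As $\Lambda_l$ is Lagrangian, $\ker B_1=V^\perp$. By (2), $P$ then has rank $2n$.

In $\mathcal K$, replace $y$ by $\mathcal E_2y$ and multiply the constraint by $\mathcal E_1$. This gives
\[
\mathcal K(t)=c\int e^{2\pi i\,t\cdot(Y_1y_1+Y_2y_2)}\,\delta(y_1+Z_1t)\,\delta(Z_2t)\,dy=c\,\delta(Pt)\,e^{-i\pi\,t\cdot Qt}.
\]
The factor of a positive tetrahedron is $\Psi_{a_k,a_k',a_k''}(t_k)$. By the inversion relation, that of a negative one is $\doteq e^{i\pi t_k^2}\Psi_{a_k,a_k',a_k''}(t_k)$. Finally, $Q-\frac12(\mathrm{Id}-\mathcal E)=\Gamma$.
\end{proof}

\begin{lemma}\label{rotate}
Rotating a tetrahedron in both $\Lambda$ and $\alpha$ multiplies $|I(\Lambda,\alpha)|$ by a positive constant independent of $\hbar$ and $\alpha$.
\end{lemma}

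\begin{proof}
Up to a scalar, $\delta_\Lambda$ is the only tempered distribution that vanishes on the image of $x\cdot\partial_t-2\pi i\,x'\cdot t$ for every $\x\in\Lambda$. Indeed, the vectors with $x=0$ force it to be a distribution on $V$, and the others make its product with $e^{i\pi t\cdot\Gamma t}$ constant. In one variable,
\[
U\,(x\partial_t-2\pi ix't)=(x'\partial_t-2\pi ix''t)\,U .
\]
So if $\tilde\Lambda$ is the rotated subspace and $U$ acts on $t_k$, then $\delta_{\tilde\Lambda}\circ U$ is a non-zero multiple of $\delta_\Lambda$. Neither involves $\hbar$ or $\alpha$. Now apply \eqref{fourier}.
\end{proof}

\subsection{The potential function}
Fix a slope $\gamma$ and any labelling, and write $\Lambda=\Lambda_\gamma=\Lambda(V,\Gamma)$ and $d=\dim V$. On the convex domain $\{u\in ia+V_\C\mid 0<\Im u_k<2\pi\}$, define
\[
S(u)=i\sum_kL(u_k)-\tfrac i2\,u\cdot\Gamma u+(a'-\Gamma a)\cdot u .
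\]
Write $h_\hbar(u)=\prod_kh_\hbar(u_k)$, and likewise for $h$. The substitution $u=2\pi\sqrt\hbar\,t+ia$ gives
\begin{equation}\label{int}
I(\Lambda,\alpha)\doteq(2\pi\sqrt\hbar)^{-d}\int_{ia+V}h_\hbar(u)\,e^{S(u)/2\pi\hbar}\,du .
\end{equation}
With $z=e^u$, we have on $V_\C$
\begin{equation}\label{deriv}
dS=i\big(\log z'-ia'-\Gamma(u-ia)\big)\cdot du,\qquad \Hess S=i\big(\diag(zz')-\Gamma\big).
\end{equation}
Thus $u$ is critical exactly when $(\log z,\log z',\log z'')\in i\alpha+\Lambda_\C$, that is, when $z$ solves the edge equations with $H_\gamma(z)=iH_\gamma(\alpha)$.

\begin{lemma}\label{concave}
Let $\bth=(\theta,\theta',\theta'')\in\alpha+\Lambda$, where each triple $\bth_k$ is positive or equals $(\pi,0,0)$. On $i\theta+V$, the function $\Re S$ is concave and at most $-\Vol(\bth)$. Equality holds exactly when each $e^{u_k}$ has the angles $\bth_k$. If $\bth\in\mathscr A_X$, then also
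\begin{equation}\label{decay}
\Re S(x+i\theta)\le C-c|x|\qquad(x\in V),
\end{equation}
locally uniformly in $\bth$, and the plane in \eqref{int} may be replaced by $i\theta+V$.
\end{lemma}

\begin{proof}
Since $\theta'-a'-\Gamma(\theta-a)\perp V$,
\[
\Re S(x+i\theta)=\sum_k\big(\theta_k'x_k-\Im L(x_k+i\theta_k)\big).
\]
If $\bth_k=(\pi,0,0)$, the $k$-th term is zero. Otherwise its derivative $\theta_k'-\arg z_k'$ decreases strictly from $\theta_k'$ to $-\theta_k''$. Its maximum is attained at the shape with angles $\bth_k$, and equals $-\Im\Li(z_k)-\arg(1-z_k)\log|z_k|$, which is minus the volume of that tetrahedron. This proves the bounds. The last claim follows from \eqref{decay}, Lemma \ref{semi} and Cauchy's theorem along the segment from $\alpha$ to $\bth$.
\end{proof}

For the next two propositions, let $z$ be a $\gamma$-rigid semi-geometric solution with $H_\gamma(z)=iH_\gamma(\alpha)$, labelled so that its flat shapes are negative. Its angles $\bth$ are as in Lemma \ref{concave}. The point $u^c=\log z\in i\theta+V$ is an interior critical point of $S$, with $\Re S(u^c)=-\Vol(z)$. Define
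\begin{equation}\label{R}
R(z)=\sum_k\Big(\tfrac12\log z_k\log z_k'-\Li(z_k)+\tfrac{i\pi}2\big(f_k'\log z_k-f_k\log z_k'\big)\Big).
\end{equation}
Only $\Im R$ matters, so a real constant may be added to make $R(z)\ne0$.

\begin{proposition}\label{saddle}
The point $u^c$ is the only critical point of $S$ on $i\theta+V$, and it is nondegenerate. Moreover, $\tau_\gamma(z)\ne0$ and
\[
|h(u^c)|\,|\det\Hess S(u^c)|^{-1/2}=c\,\big|e^{\frac i\pi R(z)}\big|\,|\tau_\gamma(z)|^{-1/2},
\]
where $c$ depends only on the Neumann--Zagier matrices.
\end{proposition}

\begin{proof}
A critical point on $i\theta+V$ maximizes the concave function $\Re S$. By Lemma \ref{concave} it is a solution with angles $\bth$, so it is $u^c$ by rigidity.

Let $x\in V_\C$ lie in the kernel of the Hessian. Pairing with $\bar x$ gives $\sum_k|x_k|^2\Im z_k'=0$, so $x$ is supported on the flat tetrahedra. Then $\Re x$ and $\Im x$ also lie in the kernel. They are first-order deformations of the solution that keep its angles, so they vanish by rigidity.

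Let $\pi_V$ and $\pi_{V^\perp}$ be the orthogonal projections. The maps $\x\mapsto\mathbf Ax+\mathbf Bx''$ and $\x\mapsto\pi_{V^\perp}x+\pi_V(x'-\Gamma x)$ are onto $\R^N$ with kernel $\Lambda$, so they differ by a constant invertible matrix. Substitute $x_k'=z_kz_k'x_k$ and $x_k''=x_k/(z_kz_k'')$. The second map becomes block triangular, and taking determinants gives
\[
|\det\Hess S(u^c)|=c\,|\tau_\gamma(z)|\prod_k|z_k|^{-f_k''}|z_k''|^{f_k-1}.
\]
The formula follows from the definition of $h$, using $|z_kz_k'z_k''|=1$ and $f_k+f_k'+f_k''=1$.
\end{proof}

\subsection{Asymptotic expansion of the partition function}

\begin{proposition}\label{asymp}
We have
\[
|I(\Lambda,\alpha)|=|h(u^c)|\,|\det\Hess S(u^c)|^{-1/2}\,e^{-\Vol(z)/2\pi\hbar}\,\big(1+O(\hbar)\big).
\]
\end{proposition}

\begin{proof}
Put $s(x)=S(u^c+x)-S(u^c)$ and $v=a-\theta\in V$. Then $\Re s\le0$ on $V$, and the second derivatives of $s$ are bounded on a uniform neighborhood of $V+i[0,1]v$. By Taylor's theorem and \eqref{decay} for $\alpha$, there are $r,c_0>0$ such that for $x\in V$ with $|x|\ge r$,
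\[
\Re s(x)+\Re\big(iv\cdot\nabla s(x)\big)\le\Re s(x+iv)+C\le-c_0|x| .
\]
Choose a smooth compactly supported $\chi\colon V\to[0,1]$ equal to $1$ on $|x|\le r$. For a small fixed $\epsilon>0$, our contour is
\begin{equation}\label{contour}
\zeta(x)=x+\epsilon\eta(x),\qquad \eta=-\chi\,\overline{\nabla s}+(1-\chi)\,iv,\qquad x\in V .
\end{equation}
We have $\Re s\le\epsilon(1-\chi)\Re s$ and $|\eta|^2\le\chi|\nabla s|^2+(1-\chi)|v|^2$. Hence, for small $\epsilon$,
\[
\Re s(\zeta(x))\le\Re s(x)+\epsilon\Re(\eta\cdot\nabla s)+C\epsilon^2|\eta|^2\le-\tfrac\epsilon2\big(\chi|\nabla s|^2+(1-\chi)c_0|x|\big).
\]
By Proposition \ref{saddle}, $|\nabla s|\ge c|x|$ on the support of $\chi$. Therefore
\begin{equation}\label{gauss}
\Re s(\zeta(x))\le-c\min(|x|^2,|x|).
\end{equation}

The plane $u^c+V+i\epsilon v$ belongs to the angle structure $(1-\epsilon)\bth+\epsilon\alpha$, so it may be used in \eqref{int}. The straight-line homotopy from $x+i\epsilon v$ to $\zeta(x)$ has compact support and stays in the domain. By Stokes' theorem,
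\[
I(\Lambda,\alpha)\doteq(2\pi\sqrt\hbar)^{-d}\,e^{S(u^c)/2\pi\hbar}\int_Vh_\hbar(u^c+\zeta)\,e^{s(\zeta)/2\pi\hbar}\det(D\zeta)\,dx .
\]
By \eqref{gauss} and Lemma \ref{semi}, replacing $h_\hbar$ by $h$ and restricting to a neighborhood of $0$ changes the integral by $O(\hbar^{d/2+1})$. Laplace's method with a complex phase \cite[Theorem 7.7.5]{Ho} then evaluates it as
\[
(2\pi\sqrt\hbar)^d\,h(u^c)\,\det D\zeta(0)\,\det\big(-D\zeta(0)^\top\Hess s(0)\,D\zeta(0)\big)^{-1/2}\big(1+O(\hbar)\big).
\]
The factors $\det D\zeta(0)$ cancel in modulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) An angle structure $\tilde\alpha$ with $H_l(\tilde\alpha)=H_l(\alpha)$ lies in $\alpha+\Lambda_l$. By Lemmas \ref{ZI} and \ref{concave} we may integrate over its plane, where $\Re S\le\min(-\Vol(\tilde\alpha),C-c|x|)$. Hence $|\mathscr Z_\hbar(X,\alpha)|\le C\hbar^{-d/2}e^{-\Vol(\tilde\alpha)/2\pi\hbar}$.

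(2) Exactly one of the three shapes of a flat tetrahedron is negative. Rotate until it is $z_k$. By Lemmas \ref{ZI} and \ref{rotate}, $|\mathscr Z_\hbar(X,\alpha)|=c\,|I(\Lambda_l,\alpha)|$ in the new labels.

The vector $\brho=(\log|z|,\log|z'|,\log|z''|)$ lies in $\Lambda_l$, so $\omega(\brho,\alpha-\bth)=0$. A flat tetrahedron contributes $a_k''\log z_k'-a_k'\log z_k''<0$ to this sum, so not all tetrahedra are flat. By Proposition \ref{rigid}, $z$ is $l$-rigid. Propositions \ref{saddle} and \ref{asymp} now give the formula.
\end{proof}

\section{Rigidity of flat tetrahedra}

In this section $z$ is a semi-geometric solution with at least one non-flat tetrahedron.

\subsection{The flat part}\label{flatpart}
Let $Y$ be the 3-manifold obtained by gluing the flat tetrahedra along the faces they share. An edge of $\partial Y$ is a maximal run of flat corners around an edge of $X$ that also has a non-flat corner. Its angle is therefore $0$ or $\pi$, and we call it a \emph{fold} or a \emph{diagonal} accordingly. An edge of $X$ carries at most one diagonal.

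The vertex links of $Y$ are surfaces with boundary, made of the flat cusp triangles. In the cusp torus they touch only at vertices. By Gauss--Bonnet, each link is either a \emph{bigon}, meaning a disc with two \emph{tips} of angle $0$, or an annulus without tips. A boundary circle of such an annulus is embedded and has angle $\pi$ on both sides. So its logarithmic holonomy is real, and it is essential, again by Gauss--Bonnet.

Flattening maps a tetrahedron onto an ideal quadrilateral in $\mathbb H^2$, with arcs as fibers over the interior. It likewise maps a cusp triangle onto a segment. The fibers join up to foliations of $Y$ and of its links. Every interior edge has exactly two corners of angle $\pi$, so these foliations are nonsingular and transverse to the boundary, except that leaves shrink to points at the folds. We say that $z$ \emph{crushes a curve} if some link has a closed leaf.

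\begin{lemma}\label{crush}
A crushed curve is essential and has real logarithmic holonomy. If $H_l(z)=H_m(z)=0$, no curve is crushed.
\end{lemma}

\begin{proof}
By Poincar\'e--Hopf, a closed leaf bounds no disc in its link, so it is the core of an annulus. If $H_l=H_m=0$, the cusp holonomy consists of translations, and the determinant of two generators is the total area of the cusp triangles. This area is positive, so no essential curve develops to a point.
\end{proof}

\begin{lemma}\label{leaves}
If $z$ crushes no curve, every leaf of $Y$ is a compact arc or a point of a fold.
\end{lemma}

\begin{proof}
By Poincar\'e--Bendixson, all leaves of the links are compact arcs. So the claim holds near the ideal vertices, and it also holds near the folds. The union $W$ of the leaves for which it fails is closed, and hence compact.

Take a leaf in $W$, and let $\Omega$ be the limit set of one of its infinite ends, or the leaf itself if it is a circle. Then $\Omega$ is a compact union of leaves. It misses $\partial Y$, since an end that comes close to $\partial Y$ terminates there. The face gluings are isometries, so the transverse distance to $\Omega$, measured in $\mathbb H^2$, is constant along leaves when it is small. For small $r$, the points at distance less than $r$ thus form an open union of leaves missing $\partial Y$. This set lies in $W$ and contains the given leaf. So $W$ is also open. Every component of $Y$ has an ideal vertex, and therefore $W=\emptyset$.
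\end{proof}

From now on $z$ crushes no curve. Exchanging the ends of each leaf is an isometric involution of $\partial Y$, whose fixed set is the union of the folds. The quotient $F$ is the leaf space of $Y$. It is a hyperbolic surface of finite area, bounded by the folds, with one spike for each bigon.

\subsection{Variation of the shears}
Let $\tilde z$ be a solution with the same angles and the same $H_\gamma$ as $z$. Let $\x\in\Lambda_\gamma$ be the difference of their logarithmic shapes. It is supported on $Y$, and we must show that $\x=0$. For first-order rigidity, take $\tilde z$ over the dual numbers and read differences as derivatives throughout.

The shear $\sigma_e$ of $\partial Y$ along an edge $e$ is the sum of the logarithms of the moduli of the shapes at its corners. Passing from $z$ to $\tilde z$, let it increase by $\varphi_p$ at a fold $p$ and decrease by $\beta_e$ at a diagonal $e$. The edge equations give
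\begin{equation}\label{edge}
\beta_e=\sum\{\varphi_p\mid p\text{ lies on the same edge of $X$ as }e\}.
\end{equation}
Summing $\x$ over all corners of a bigon with tips $p,q$ gives
\begin{equation}\label{vertex}
\varphi_p+\varphi_q=\sum\beta_e,
\end{equation}
where the sum is over the ends of diagonals at that bigon.

A geodesic arc $g$ in $F$ joining folds $p$ and $q$ has two lifts to $\partial Y$. Let $\|g\|$ be the sum of $|\beta_e|$ over their crossings with diagonals.

\begin{lemma}\label{ineq}
If $g$ cuts off a spike, then $|\varphi_p-\varphi_q|\le\|g\|$. Otherwise $|\varphi_p+\varphi_q|\le\|g\|$. In both cases the inequality is strict unless $\|g\|=0$.
\end{lemma}

\begin{proof}
Each lift runs through a strip of ideal triangles. The position of $q$ relative to $p$, with the marks given by the inscribed circles, is the product
\[
\mathsf M=\mathsf T_0\mathsf D(t_1)\mathsf T_1\cdots\mathsf D(t_j)\mathsf T_j,\qquad \mathsf D(t)=\diag(e^{t/2},e^{-t/2}).
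\]
Here $\mathsf T_i$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ according to the turn. The $t_i$ are the shears crossed for one lift, giving $\mathsf M^+$, and their negatives for the other, giving $\mathsf M^-$. The two lifts are homotopic in $Y$ along the leaves. Hence, for both $z$ and $\tilde z$,
\begin{equation}\label{loop}
\mathsf M^-=\mathsf D(\sigma_p)\,\mathsf M^+\,\mathsf D(\sigma_q).
\end{equation}
Regard the $t_i$ as independent variables, and single out one of them by writing $\mathsf M=\mathsf P\mathsf D(t)\mathsf Q$.

If $g$ cuts off a spike, all turns are alike, say upper triangular. By \eqref{loop}, $\sigma_p-\sigma_q$ is the difference of the two values of $2\log\mathsf M_{12}$. Both terms of $\mathsf M_{12}=\mathsf P_{11}\mathsf Q_{12}e^{t/2}+\mathsf P_{12}\mathsf Q_{22}e^{-t/2}$ are positive, so $|\partial_t(2\log\mathsf M_{12})|<1$.

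Otherwise each lift makes both kinds of turn, so $\mathsf P_{12}\mathsf Q_{21}+\mathsf P_{21}\mathsf Q_{12}>0$. By \eqref{loop}, $\sigma_p+\sigma_q$ is the difference of the two values of
\[
\log\frac{\mathsf M_{11}}{\mathsf M_{22}}=\log\frac{\mathsf P_{11}\mathsf Q_{11}e^{t}+\mathsf P_{12}\mathsf Q_{21}}{\mathsf P_{21}\mathsf Q_{12}e^{t}+\mathsf P_{22}\mathsf Q_{22}},
\]
whose $t$-derivative again lies in $(-1,1)$. The mean value theorem finishes both cases.
\end{proof}

\begin{lemma}\label{sign}
If some $\beta_e\ne0$, then all links are bigons, and all non-zero $\beta_e$ and $\varphi_p$ have the same sign.
\end{lemma}

\begin{proof}
By \eqref{vertex} and Lemma \ref{ineq}, $|\varphi_p|+|\varphi_q|\le\sum|\beta_e|$ at each bigon. Summing over the bigons and using \eqref{edge}, we get
\[
2\sum_p|\varphi_p|\le2\sum_e|\beta_e|\le2\sum_p|\varphi_p| .
\]
So equality holds at every step, with two consequences.
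\begin{itemize}
\item[(a)] At a bigon, either all the numbers vanish, or $\varphi_p$ and $\varphi_q$ are non-zero and share their sign with every non-zero $\beta_e$ there. (This uses the strictness in Lemma \ref{ineq}.) In the second case we give the bigon that sign.
\item[(b)] A fold with $\varphi_p\ne0$ shares its edge with a diagonal of the same sign, and both ends of that diagonal are at bigons.
\end{itemize}

Let $\Sigma\ne\emptyset$ be the union, in the cusp torus, of the bigons of one sign. By (a) and (b), every tip of a bigon of $\Sigma$ lies on a side of a bigon of $\Sigma$. Thus $\Sigma$ contains a diagonal run at each of its boundary vertices, and the gaps left there have total angle $\pi$. Each gap contains a non-flat corner. At a tip there are at least two gaps, so each has angle less than $\pi$. Every boundary circle of a complementary region passes through a tip, since the sides of a bigon end at tips. By Gauss--Bonnet, all complementary regions are discs.

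So $\Sigma$ contains an essential loop and meets every essential loop. But $\Sigma$ is disjoint from the bigons of the other sign and from the annular links, because no edge carries two diagonals. Hence neither exists.
\end{proof}

\begin{lemma}\label{zero}
If $\Re H_\gamma(z)=0$, then all $\beta_e$ vanish.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{sign}, all ends of $F$ are spikes, and we may assume $\beta,\varphi\ge0$. Truncate the spikes by short horocyclic arcs, so that each edge of $Y$ gets a length. In a flat tetrahedron, let $\ell,\ell',\ell''$ be the total lengths of the three pairs of opposite edges. Then $2\log|z|=\ell'-\ell''$, and cyclically. Put $\brho=(\log|z|,\log|z'|,\log|z''|)$. The tetrahedron contributes $\ell x+\ell'x'+\ell''x''$ to $2\omega(\brho,\x)$. Both $\brho$ and $\x$ lie in $\Lambda_\gamma$, and the interior edges of $Y$ contribute zero, so
\begin{equation}\label{length}
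\sum_e\beta_e\ell_e-\sum_p\varphi_p\ell_p=-2\omega(\brho,\x)=0 .
\end{equation}

Give the geodesic arcs joining folds the Liouville measure $\frac12\sin\vartheta\,d\vartheta\,ds$. By Crofton's formula \cite{Sa}, the integral of their number of intersections with a curve is at most its length. Equality holds for a segment of $\partial F$, because almost every geodesic entering $F$ leaves it again, by Poincar\'e recurrence. Apply this to the truncated edges in \eqref{length}. Arcs inside the removed ends contribute nothing. Arcs meeting the horocycles have measure tending to $0$ as the horocycles shrink, and each contributes at least $-2\max\varphi$. Every other arc contributes $\|g\|-\varphi_p-\varphi_q$, which is non-negative by \eqref{vertex} and Lemma \ref{ineq}. In the limit,
\[
\|g\|=\varphi_p+\varphi_q\quad\text{for almost every }g .
\]

By \eqref{edge}, some fold $p$ has $\varphi_p>0$. It is a side of a flat quadrilateral. The arcs that start on $p$ and reach the opposite side of this quadrilateral have positive measure. They do not cut off a spike: in the universal cover, a complete geodesic meeting such an arc would end at that spike, whereas the opposite side has no end in common with $p$. For these arcs Lemma \ref{ineq} gives $\|g\|>\varphi_p+\varphi_q$, a contradiction.
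\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\tilde Y$ be the universal cover of a component of $Y$. Its boundary consists of two ideally triangulated sheets, each a copy of $\tilde F$, joined along the folds. Every vertex of $\tilde Y$ lies on a sheet, since every link has boundary. The solutions $z$ and $\tilde z$ each place these vertices on $\partial\mathbb H^2$. By Lemma \ref{zero} they have the same shears on each sheet, so the placements differ by a M\"obius map on each sheet.

These two maps agree. If the component has a fold, the two folds of a spike have three distinct endpoints, which lie on both sheets. If it has none, the deck transformations preserving the sheets form the fundamental group of an ideally triangulated surface without boundary. Its holonomy is a non-elementary Fuchsian group and has trivial centralizer, and both maps conjugate the holonomy of $z$ to that of $\tilde z$.

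Hence all cross-ratios agree, and $\x=0$.
\end{proof}

\section{Asymptotics of the Jones function}

\begin{proof}[Proof of Theorem \ref{jones}]
Take $V$ and $\Gamma$ from Lemma \ref{ZI}. By Definition \ref{famed}, $\x$ satisfies the homogeneous edge equations with $H_l(\x)=\xi$ exactly when
\begin{equation}\label{lm}
x\in V,\qquad x'-\Gamma x-\tfrac\xi2\mu\perp V .
\end{equation}
In that case $H_m(\x)=\mu\cdot x$. This is not identically zero, since $\dim\Lambda_m=N$. Regard $w=H_m$ as an affine function of $u$, and apply \eqref{lm} to the difference of two angle structures. It shows that the space $ia+V_\C$ is independent of $\alpha$. So is $S^0=S-\frac12H_l(\alpha)w$, up to an imaginary constant that we fix. With $c$ from Lemma \ref{ZI}, define
\[
\mathfrak J_X(\hbar,w)=c\,(2\pi\sqrt\hbar)^{-d}\int_{\{u\in ia+V\mid H_m=w\}}h_\hbar\,e^{S^0/2\pi\hbar}\,\frac{du}{dw},\qquad H_m(\alpha)=\Im w .
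\]
By \eqref{decay} and Cauchy's theorem, this is independent of $\alpha$ and holomorphic on $\mathcal U$. Fubini's theorem in \eqref{int} gives the first claim.

Now fix $\alpha$ with $H_m(\alpha)=0$. For real $w$, the function $2\pi\sqrt\hbar\,\mathfrak J_Xe^{wH_l(\alpha)/4\pi\hbar}$ is, up to a constant, the pairing in $t$ of $\Psi_\alpha$ with $\delta_{\hat\Lambda}$. Here $\delta_{\hat\Lambda}$ has the extra variable $w/2\pi\sqrt\hbar$, and by \eqref{lm},
\[
\hat\Lambda=\{(\x,w,w')\mid \x\text{ satisfies the homogeneous edge equations},\ w=H_m(\x),\ w'=-\tfrac12H_l(\x)\}.
\]
The proof of Lemma \ref{rotate} leaves the extra variable alone. So we may rotate until the flat shapes of $z_0$ are negative, and write $\hat\Lambda=\Lambda(\hat V,\hat\Gamma)$. For real $w$, and by analytic continuation for small complex $w$,
\begin{gather*}
\mathfrak J_X(\hbar,w)\doteq c\,(2\pi\sqrt\hbar)^{-\dim\hat V}\int_{V_m+wx_1}h_\hbar(x+ia)\,e^{\hat S(x,w)/2\pi\hbar}\,dx,\\
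\hat S(x,w)=i\sum_kL(x_k+ia_k)+a'\cdot x-\tfrac i2(x,w)\cdot\hat\Gamma(x,w)-\tfrac12H_l(\alpha)w,
\end{gather*}
where $V_m=\hat V\cap\{w=0\}$ and $(x_1,1)\in\hat V$.

At $w=0$ this is $c\,I(\Lambda_m,\alpha)/2\pi\sqrt\hbar$. The solution $z_0$ is $m$-rigid by Lemma \ref{crush} and Proposition \ref{rigid}. Its nondegenerate critical point therefore moves holomorphically with $w$, to a point $x^c(w)$ with shapes $z_w$. There $(\x,w,w')\in\hat\Lambda_\C$ with $w'=-\frac12(H_l(z_w)-iH_l(\alpha))$, so
\[
d\hat S=\big(-iw'-\tfrac12H_l(\alpha)\big)\,dw=\tfrac i2H_l(z_w)\,dw .
\]
At $w=0$ the critical value has real part $-\Vol(M)$. It thus equals $i\phi_{m,l}(w)$ up to an imaginary constant.

Put $s_w(x)=\hat S(x^c(w)+x,w)-\hat S(x^c(w),w)$. The function $s_w-s_0$ and its gradient vanish at $0$. Its first and second derivatives are $O(|w|)$ uniformly, because the second and third derivatives of $\hat S$ are bounded. Hence $|s_w-s_0|\le C|w|\min(|x|^2,|x|)$. For small $w$, the bounds \eqref{decay} and \eqref{gauss} therefore persist, with the same $\zeta$. The proof of Proposition \ref{asymp} now applies to the contour $x^c(w)+\zeta$. The determinant computation in Proposition \ref{saddle} holds for $z_w$ with the same constant, and gives the stated formula.
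\end{proof}

\end{document}
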